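# A short proof of the Chen–Lin–Oguiso theorems on the Kawaguchi–Silverman conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the three main theorems of Chen, Lin and Oguiso on birational self-maps of irregular varieties. We do not use minimal models or abundance for threefolds, the structure theory of higher-dimensional varieties of Kodaira dimension zero, or Lesieutre's classification of threefold automorphisms. The structure we need is deduced from the existence of a dense orbit.

## 1. Introduction

We work over $k=\overline{\mathbb Q}$. Let $X$ be a smooth projective variety of dimension $d$, irregularity $q$ and Kodaira dimension $\kappa$. Let $f:X\dashrightarrow X$ be dominant, with first dynamical degree $\delta_f$. A *dense orbit* is a forward orbit $x_n=f^n(x)$ that avoids the indeterminacy locus $I(f)$ and is Zariski dense. Let $h_X\ge1$ be an ample height. We say that *KSC holds for $f$* if every dense orbit satisfies
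$$a_f(x):=\lim_{n\to\infty}h_X(x_n)^{1/n}=\delta_f .$$

**Theorem A.**
1. KSC holds for $f$ if $q\ge d$, or if $q=d-1$ and $f$ is birational.
2. If $q=d-1$, $\kappa\ge0$ and $f$ is birational, then $f$ has no dense orbit.

**Theorem B.** Let $d=3$ and $q>0$, and let $f$ be birational. Then KSC holds for $f$ if $X$ is not covered by rational surfaces, or if $f$ is an automorphism.

**Theorem C.** Let $d\ge2$. If $f$ is birational and has a dense orbit, then either $\kappa=0$ and $q\in\{0,\dots,d-2,d\}$, or $\kappa=-\infty$ and $q\le d-1$. Each such pair $(\kappa,q)$ is realized by an automorphism with a dense orbit. One can take $\delta_f>1$ unless $(d,\kappa,q)=(2,-\infty,1)$.

### Previous work

These are Theorems 1.5–1.7 of Chen, Lin and Oguiso [CLO], where Theorem A is stated for $\kappa=0$. Li [Li] proved A(1) for automorphisms of normal varieties; his results on threefolds invoke [CLO]. Xie [Xi] proved KSC for birational maps of surfaces. See [Ma2] for a survey. I know of no proof of A(2) or B other than that of [CLO].

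### What is new

The contribution is the proof. The proof in [CLO] first describes $X$ by classification theory and then studies $f$. It has three separate branches.

- A(2) uses Viehweg's structure theorem for $\kappa=0$, $q=d-1$, the structure of elliptic fibre bundles, and a lifting lemma.
- B for $\kappa=0$ uses minimal models and abundance for threefolds, Kawamata's theorems on Albanese fibre bundles and on flops, the Beauville–Bogomolov decomposition, and [LS].
- B for $\kappa=-\infty$ uses the main theorem of Lesieutre [Le].

We replace the first two branches by one Galois descent argument (Lemma 4). It rests on the fact that an automorphism of an abelian variety with a dense orbit preserves no divisor, so every finite cover to which it lifts is étale.

We replace the third branch by a direct construction (Proposition 5). If $D_\pm$ are the leading eigenclasses of $f^{\pm1}$, the rational functions whose poles are orthogonal to $D_+\cdot D_-$ form the function field of a surface to which $f$ descends.

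No result of [CLO] or [Le] is used. As in [CLO], we do not treat non-regular maps of threefolds fibred in rational surfaces over an elliptic curve.

### Results used

Besides textbook facts, including the Enriques classification of surfaces, we use the following. The geometric statements pass from $\mathbb C$ to $k$ by base change.

**(T1)** One always has $\limsup h_X(x_n)^{1/n}\le\delta_f$ [Ma1, Thm 1.4]. In particular, KSC holds when $\delta_f=1$. It also holds for surjective self-morphisms of abelian varieties [KS2; Si, Thm 1.2] and for automorphisms of smooth projective surfaces [Kg; KS1, Thm 2(c)].

**(T2)** *Product formula* [DN]. If $p:X\dashrightarrow Z$ is dominant and $pf=gp$, then $\delta_f=\max(\delta_g,\delta_{f|p})$, where $\delta_{f|p}$ is the relative first dynamical degree. In particular, $\delta_f=\delta_g$ if $p$ is generically finite, or if $p$ has relative dimension one and $f$ is birational. If $f$ induces an automorphism of a smooth projective model $Y$ of the generic fibre, then $\delta_{f|p}$ is the spectral radius of $f^*$ on $N^1(Y)_{\mathbb R}$.

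**(T3)** A subvariety of an abelian variety with finite stabilizer is of general type [Ue, §10]. A variety of general type has finitely many dominant rational self-maps [KO].

**(T4)** A smooth projective surface $F$ with $K_F\equiv0$ has, up to automorphisms, finitely many integral ample classes of given square.

This is a standard consequence of the theorem of Sterk, Looijenga, Namikawa and Kawamata that the translates under $\operatorname{Aut}(F)$ of some rational polyhedral cone of nef classes cover the ample cone [Ka, Thm 2.1]. Indeed, let nonzero classes $e_1,\dots,e_s$ generate the monoid of lattice points of that cone. An ample class $L=\sum n_ie_i$ satisfies $L^2\ge\sum n_i$.

**(T5)** *Mori* [Mo, Thms 3.1, 3.3, 3.5]. Let $X$ be a smooth projective threefold with $K_X$ not nef. There is a contraction $c:X\to X'$ of a ray spanned by a rational curve, with $X'$ projective and $\rho(X')=\rho(X)-1$. Either $X'$ is smooth of dimension at most 2, or $c$ is birational and contracts a divisor to a point, or $c$ is the blow-up of a smooth curve in a smooth threefold.

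Items (T1)–(T3) are also used in [CLO], and (T5) is the starting point of [Le]. The one additional input is (T4), a non-dynamical statement about surfaces.

We also use the following linear algebra.

**(L)** Suppose an isometry of a real quadratic space of signature $(1,n)$ preserves each half of the positive cone and has spectral radius $\delta>1$. Then $\delta^{\pm1}$ are simple eigenvalues. Their eigenvectors are isotropic and span a plane with negative definite orthogonal complement. In particular, every nonzero fixed vector has negative square.

## 2. The Albanese map

The reductions in this section follow standard lines; compare [CLO, §3 and Prop. 5.1] and [LS].

**Lemma 1.** Let $p:X\dashrightarrow Z$ be a dominant map to a smooth projective variety, and let $g:Z\to Z$ be a morphism with $pf=gp$. Let $(x_n)$ be a dense orbit of $f$. Then $g$ has a dense orbit. If moreover $x_n\notin I(p)$ for $n\gg0$, $\delta_g=\delta_f$, and KSC holds for $g$, then $a_f(x)=\delta_f$.

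*Proof.* We have $p(x_{m+n})=g^n(p(x_m))$ whenever $x_m,x_{m+n}\notin I(p)$. This gives the first claim. The set $X\setminus I(p)$ is covered by finitely many open sets on which $p$ is given by homogeneous polynomials, so $h_Z\circ p\le Ch_X$ there. Under the further hypotheses, $\liminf h_X(x_n)^{1/n}\ge\delta_g=\delta_f$. Apply (T1). ∎

**Lemma 2.** Let $g$ be a surjective self-morphism of an abelian variety $A$.

(a) If $V\subset A$ is a subvariety with $g(V)=V$, and $g|_V$ has a dense orbit, then $V$ is a translate of an abelian subvariety.

Suppose now that $g$ is an automorphism with a dense orbit in $A$.

(b) No nonzero divisor on $A$ is $g$-invariant.

(c) Let $K'/k(A)$ be a finite extension such that $g^*$ extends to an automorphism of $K'$. Then $K'=k(\tilde A)$ for an isogeny $\tilde A\to A$.

*Proof.* (a) Let $T$ be the identity component of the stabilizer of $V$. The linear part of $g$ preserves $T$, so $g$ induces a surjective self-morphism of $V/T$. Its orbits are finite by (T3). Hence $V/T$ is a point.

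(b) Let $\Delta$ be the support of a nonzero invariant divisor, and let $T\neq A$ be the identity component of its stabilizer. Then $\Delta$ comes from an ample divisor on $A/T$, preserved by the automorphism induced by $g$. The automorphisms of an abelian variety preserving an ample divisor form a finite group [Mu, §§6, 21]. This contradicts density.

(c) The map $g$ lifts to an automorphism of the normalization $\tilde A$ of $A$ in $K'$, so the branch locus is $g$-invariant. By purity of the branch locus and (b), it is empty. A connected finite étale cover of an abelian variety is an isogeny for a suitable origin [Mu, §18]. ∎

Let $\alpha:X\to A$ be the Albanese map. Rational maps from $X$ to abelian varieties are morphisms, so $\alpha f=g\alpha$ for a surjective morphism $g:A\to A$. If $f$ is birational, $g$ is an automorphism.

**Corollary 3.** If $f$ has a dense orbit, then $\alpha$ is surjective. If $f$ is also birational, then $\alpha$ has connected fibres.

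*Proof.* By Lemma 2(a), $\alpha(X)$ is a translate of an abelian subvariety, and it generates $A$. So $\alpha(X)=A$. If $f$ is birational, Lemma 2(c) shows that the finite part of the Stein factorization of $\alpha$ is an isogeny. It has degree one by the universal property of $\alpha$. ∎

**Proof of Theorem A(1).** If there is a dense orbit, then $\alpha$ is surjective, and $\delta_f=\delta_g$ by (T2). Apply Lemma 1 and (T1). ∎

## 3. Splitting an isotrivial Albanese map

In this section $f$ is birational and has a dense orbit $(x_n)$. Put $K=k(A)$, and let $X_\eta$ be the generic fibre of $\alpha$.

Suppose $X_\eta$ is a curve or surface of nonnegative Kodaira dimension, and let $X_\eta\to Y$ be the morphism to its minimal model. By uniqueness of $Y$, the map $f$ induces an automorphism of the scheme $Y$ lying over the automorphism $g$ of $\operatorname{Spec}K$.

**Lemma 4.** Suppose $Y_{\bar K}\cong F_{\bar K}$, where $F$ is a $k$-variety that either is abelian or has no nonzero vector fields. Then there are an isogeny $\tilde A\to A$, an automorphism $\tilde g$ of $\tilde A$ lifting $g$, and a dominant generically finite map
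$$p:\tilde X:=X\times_A\tilde A\dashrightarrow\tilde A\times F$$
over $\tilde A$, regular on the generic fibre, under which $\tilde f=(f,\tilde g)$ descends to an automorphism $f'$ of the following form.

(i) If $F$ has no vector fields, $f'=\tilde g\times u$ with $u\in\operatorname{Aut}(F)$.

(ii) If $F$ is abelian, $f'(a,y)=(\tilde ga,\ u(y)+t(\tilde ga))$ with $u\in\operatorname{Aut}(F,0)$. Here $t:\tilde A\to F$ is a morphism satisfying
$$t(a+\sigma)=\chi(\sigma)\,t(a)\qquad\text{for }\sigma\in G:=\ker(\tilde A\to A),$$
for an injective homomorphism $\chi:G\to\operatorname{Aut}(F,0)$.

*Proof.* In case (i), put $\Gamma=\operatorname{Aut}(F)$ and $f_0=f$.

In case (ii), $Y$ is a torsor under $J=\operatorname{Aut}^0(Y)$, of some finite order $m$. The quotient $Y/J[m]$ is a trivial torsor under $J/J[m]\cong J$, and $f$ descends to it. Replace $Y$ by this quotient and choose an origin. Then $f$ is an origin-preserving map $f_0$ followed by translation by some $t\in Y(K)$. Put $\Gamma=\operatorname{Aut}(F,0)$.

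In both cases $\Gamma$ is a discrete group scheme, so it gains no points over extensions of $k$. Hence $Y$ is the twist of $F$ by a homomorphism $\chi:\operatorname{Gal}(\bar K/K)\to\Gamma$ with finite image. The fixed field $K'$ of $\ker\chi$ is the smallest extension over which $Y$ becomes isomorphic to $F$.

Since $f_0$ identifies $Y$ with its conjugate by $g$, any extension of $g^*$ to $\bar K$ preserves $K'$. By Lemma 2(c), $K'=k(\tilde A)$ for an isogeny $\tilde A\to A$, and we obtain $\tilde g$. Under $Y_{K'}\cong F_{K'}$, the map $(f_0,\tilde g)$ becomes $(u,\tilde g)$ for some $u\in\Gamma$. In case (ii), the point $t\in Y(K)$ becomes a $G$-equivariant element of $F(K')=\operatorname{Mor}(\tilde A,F)$. ∎

The variety $\tilde X$ is smooth, and it is irreducible by Corollary 3. Choose $\tilde a\in\tilde A$ over $\alpha(x)$. Then $\tilde x_n=(x_n,\tilde g^n\tilde a)$ is a dense orbit of $\tilde f$. By Lemma 1, **$f'$ has a dense orbit**.

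**Proof of Theorem A(2).** Suppose $f$ has a dense orbit. Then $X_\eta$ is a curve, of positive genus since $X$ is not uniruled. The rational map from $A$ to the coarse moduli space of curves (the $j$-line in genus one) is $g$-invariant, hence constant. So Lemma 4 applies.

If $F$ has genus at least 2, then $u$ has finite order, so $f'$ has no dense orbit. This is a contradiction.

If $F$ has genus one, we finish with the computation of [CLO, Lemma 4.3]. We have $G\ne0$, since otherwise $X$ dominates $A\times F$ and $q\ge d$. Take $0\ne\sigma\in G$, so that $\chi(\sigma)-1$ is an isogeny of $F$. The morphism $t$ is a homomorphism followed by a translation, so
$$(\chi(\sigma)-1)\,t(a)=t(a+\sigma)-t(a)$$
is independent of $a$. Hence $t$ is constant, and the same equation shows that its value is torsion. Thus $f'$ descends to the finite-order automorphism $y\mapsto u(y)+t$ of $F$, again a contradiction. ∎

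## 4. Proof of Theorem B

Let $(x_n)$ be a dense orbit. By Theorem A(1) and (T1), we may assume $q=1$ and $\delta_f>1$. Write $E$ for the elliptic curve $A$. The automorphism $g$ has infinite order, so it is a translation by a non-torsion point. In particular, **the orbit meets each fibre of $\alpha$ at most once**.

If $X_\eta$ is geometrically rational, then $X$ is covered by rational surfaces. The following two cases therefore prove the theorem.

### 4.1. The generic fibre is not geometrically rational

The Albanese image of $X_\eta$ is not a curve. Otherwise $f$ would descend along a tower $X\dashrightarrow Z\dashrightarrow E$ with $\dim Z=2$, and (T2) would give $\delta_f=1$. So $X_\eta$ is geometrically neither ruled nor birational to a bielliptic surface, and it has a minimal model $Y$ with $K_Y$ nef.

By (T2), $f^*$ has spectral radius $\delta_f>1$ on $N^1(Y)_{\mathbb R}$. It fixes $K_Y$, and $K_Y^2\ge0$, so $K_Y\equiv0$ by (L). Thus $Y$ is geometrically a K3, Enriques or abelian surface.

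Spread $Y$ out to a smooth projective family $\mathcal Y\to U$ of such surfaces over an open set $U\subset E$, with a relatively ample line bundle $L$. The map $f$ gives $\mathcal Y_b\cong\mathcal Y_{g(b)}$ for all but finitely many $b$. Hence infinitely many fibres are isomorphic to one surface $F$. By (T4), for infinitely many $b$ the isomorphism can be chosen to carry $L_b$ to one fixed ample class on $F$.

The graphs of these isomorphisms have the same Hilbert polynomial, so they lie in a finite-type part of $\operatorname{Isom}_U(F\times U,\mathcal Y)$. Its image in the curve $U$ is constructible and infinite, so contains the generic point. Therefore $Y_{\bar K}\cong F_{\bar K}$.

By Lemma 4, $\tilde f$ descends either to an automorphism of the surface $F$ or to an automorphism of the abelian threefold $\tilde E\times F$. KSC holds for this automorphism by (T1), and its dynamical degree is $\delta_{\tilde f}=\delta_f$ by (T2). The map from $\tilde X$ is regular outside finitely many fibres, hence at $\tilde x_n$ for $n\gg0$. Lemma 1 gives $a_{\tilde f}(\tilde x_0)=\delta_f$. Since $\tilde X\to X$ is finite, $h_X$ pulls back to an ample height on $\tilde X$. So $a_f(x)=\delta_f$.

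### 4.2. The generic fibre is geometrically rational and $f$ is an automorphism

**Proposition 5.** Let $X$ be a smooth projective threefold, and let $\alpha:X\to E$ be a morphism onto an elliptic curve with geometrically rational generic fibre. Let $f\in\operatorname{Aut}(X)$ cover a translation $g$ of infinite order, and suppose $\delta:=\delta_f>1$. Then there are a dominant map $p:X\dashrightarrow S$ to a smooth projective surface and $u\in\operatorname{Aut}(S)$ with $pf=up$.

This completes the proof of Theorem B. Indeed, $I(p)$ is $f$-invariant because $f$ and $u$ are automorphisms, so a dense orbit avoids it. Now apply Lemma 1, (T1) and (T2).

The idea in Step 2 of restricting an eigenclass to a Mori exceptional divisor is due to Lesieutre [Le], who credits the vanishing of its square to Truong. Step 3 replaces Lesieutre's analysis of the intersections and tangencies of the iterates of that divisor.

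*Proof.* **Step 1: two eigenclasses.** The critical values of $\alpha$ form a finite $g$-invariant set, which must be empty. So all fibres are smooth and irreducible. Let $\Phi\in N:=N^1(X)_{\mathbb R}$ be their class.

Numerical and linear equivalence agree on $X_\eta$. A divisor that is trivial on $X_\eta$ is linearly equivalent to a combination of fibres. Hence $N/\mathbb R\Phi=N^1(X_\eta)_{\mathbb R}$, with intersection form $v\cdot w\cdot\Phi$. Since $f^*\Phi=\Phi$, statement (L) applies to $f^*$ on this quotient, and the two eigenvectors lift to $N$.

Decompose an ample class $H$ according to the eigenvalues of $f^*$. For $n\in\mathbb Z$ we get
$$(f^n)^*H=\delta^nD_++\delta^{-n}D_-+R_n,\qquad f^*D_\pm=\delta^{\pm1}D_\pm,\tag{1}$$
where $R_n$ is bounded modulo $\Phi$, and $R_n=O(1+|n|)$. The classes $D_\pm=\lim_{n\to+\infty}\delta^{-n}(f^{\pm n})^*H$ are nef. Since $R_0^2\cdot\Phi\le0$, we have
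$$2\,D_+\cdot D_-\cdot\Phi\ge H^2\cdot\Phi>0.$$
For every $v\in N$ we have $D_\pm^2\cdot v=\delta^{-2n}D_\pm^2\cdot(f^{\mp n})^*v=O(\delta^{-n})$ as $n\to+\infty$. Therefore
$$D_\pm^2\cdot v=0.\tag{2}$$
The classes $\Phi$ and $K_X$ are independent and fixed by $f^*$. Together with $D_\pm$ they give $\rho(X)\ge4$.

Every prime divisor $P$ satisfies $D_+\cdot D_-\cdot P\ge0$. Call $P$ *null* if equality holds. The map $f$ permutes the null divisors, and no fibre is null.

**Step 2: some null divisor has infinite orbit.** We use induction on $\rho(X)$. The class $K_X$ is not nef on a general fibre, so (T5) gives $c:X\to X'$. Rational curves lie in fibres of $\alpha$, so $\alpha$ factors through $c$.

If $\dim X'\le2$, then $X'$ is a curve, or a ruled surface over $E$ with irreducible fibres. Then $\rho(X)\le3$, which is impossible. Nor can a birational $c$ contract a divisor to a point: that divisor would be a whole fibre of $\alpha$, whereas $X'\to E$ has two-dimensional fibres.

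So $c$ is the blow-up of a smooth curve. Let $P$ be the exceptional $\mathbb P^1$-bundle and $\ell$ a ruling. As $P\cdot\ell=-1$, the divisor $P$ is not a fibre. Hence the rulings are the only curves in $P$ contracted by $\alpha$.

*Suppose $f^m(P)=P$ for some $m>0$.* Then $f^m$ permutes the rulings, so it descends to an automorphism of $X'$ satisfying the hypotheses of the proposition. Its two eigenclasses pull back to positive multiples of $D_\pm$, because the eigenvalues $\delta^{\pm m}$ are simple. By induction, $X'$ has a null divisor $Q$ with infinite orbit. Then $D_+\cdot D_-\cdot c^*Q=0$, so the strict transform of $Q$ is null and has infinite orbit.

*Suppose $P$ has infinite orbit.* We show that $P$ is null. The numerical classes of the curves $f^n(\ell)$, $n\in\mathbb Z$, are distinct. Indeed, if $f^m(\ell)\equiv\ell$, then $P\cdot f^m(\ell')<0$ for every ruling $\ell'$, so $f^m(P)=P$. Curves of bounded degree have finitely many numerical classes. Hence the degree
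$$H\cdot f^n(\ell)=\delta^nD_+\cdot\ell+\delta^{-n}D_-\cdot\ell+O(1),$$
computed from (1), is unbounded both as $n\to+\infty$ and as $n\to-\infty$. So $D_+\cdot\ell>0$ and $D_-\cdot\ell>0$.

The plane $N^1(P)_{\mathbb R}$ has exactly two isotropic lines, one of which is $\mathbb R\ell$. The classes $D_\pm|_P$ are isotropic by (2), and they do not lie on $\mathbb R\ell$. So both lie on the other line, and $D_+\cdot D_-\cdot P=0$.

**Step 3: the invariant field.** Put
$$\mathcal F=\{\varphi\in k(X):\text{ every polar component of }\varphi\text{ is null}\}.$$
This is an intersection of valuation rings, so it is a subring that is integrally closed in $k(X)$. The zero and polar divisors of a nonzero $\varphi\in\mathcal F$ are linearly equivalent, so the components of its zero divisor are also null. Thus $\mathcal F$ is a field, algebraically closed in $k(X)$. It is $f$-invariant, and $\mathcal F\cap k(E)=k$ because fibres are not null.

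We claim that $\mathcal F\ne k$. Let $P$ be a null divisor with infinite orbit. Let $\Psi\in\mathbb Z[T]$ be the characteristic polynomial of $f^*$ on the lattice $\operatorname{Pic}(X_\eta)$. Then $\Psi(f^*)P\sim\alpha^*B$ for a divisor $B$ on $E$. Since $g$ is a translation, $(g^*-1)^2B\sim0$. Hence
$$(f^*-1)^2\,\Psi(f^*)\,P$$
is a principal divisor. It is a nonzero combination of the distinct null divisors $f^{-n}(P)$, which proves the claim.

The transcendence degree of $\mathcal F$ is not 3, since $\mathcal F$ is algebraically closed in $k(X)$ and differs from it. If it were 1, say $\mathcal F=k(C)$, then $X\dashrightarrow C\times E$ would be dominant. The map $f$ would descend to a product of automorphisms of curves, and (T2) would give $\delta=1$. So $\mathcal F$ is the function field of a surface $S_0$.

The closures of the general fibres of $X\dashrightarrow S_0$ are irreducible curves, and $f$ maps a general one to another. The closure of this family in $\operatorname{Hilb}(X)$ is a projective surface birational to $S_0$. It is preserved by the automorphism of $\operatorname{Hilb}(X)$ induced by $f$. Let $S$ be the minimal resolution of its normalization. ∎

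## 5. Proof of Theorem C

**Necessity.** The group $\operatorname{Bir}(X)$ acts on each pluricanonical image through a finite group [Ue, Thm 14.10]. So a dense orbit forces $\kappa\le0$. By Corollary 3, $q\le d$. If $q=d$, then $\alpha$ is generically finite and $\kappa\ge0$. Theorem A(2) excludes $(0,d-1)$.

**Examples.** As in [CLO], we use Kummer-type quotients. One density lemma covers all cases.

Let $C$ be the elliptic curve $y^2=x^3-1$, on which the group $\mu_6$ acts. Let $m,b,r\ge0$ with $m\ne1$. For $m\ge2$, let $M\in GL_m(\mathbb Z)$ be the companion matrix of $T^m-3T+1$. It has no eigenvalue on the unit circle, since $|T^m+1|<|3T|$ there. So its spectral radius $\lambda$ exceeds 1, and it acts on $C^m$ with dynamical degree $\lambda^2>1$. For $m=0$ this factor is omitted.

The group $C(k)$ has infinite rank [FJ]. Choose $(y,s)\in B:=C^m\times C^b$ with coordinates linearly independent over $\operatorname{End}(C)$. Define
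$$\phi(v,w)=(Mv,\ w+s)\ \text{ on }B,\qquad\psi=\operatorname{diag}(1,p_1,\dots,p_r)\ \text{ on }\mathbb P^r,$$
where the $p_i$ are distinct primes.

**Lemma 6.** The automorphism $\phi\times\psi$ has a dense orbit.

*Proof.* Put $z_n=\phi^n(y,0)$. The closures of the tails of this sequence stabilize to a $\phi$-invariant closed set. Choose $j>0$ such that $\phi^j$ fixes each of its components. Any component $V$ is then the closure of the $\phi^j$-orbit of some $z_i$. By Lemma 2(a), $V$ is a translate of an abelian subvariety. That subvariety contains
$$z_{i+j}-z_i=\big(M^i(M^j-1)y,\ js\big).$$
This point has independent coordinates, so $V=B$.

Suppose the points $(z_n,p_1^n,\dots,p_r^n)$ are not dense. Then there is a relation
$$\sum_{i=1}^e a_i(z_n)\lambda_i^n=0,\qquad e\ge1,$$
with $a_i\in k(B)^\times$ and distinct $\lambda_i\in\mathbb Q_{>0}$, valid whenever $z_n$ lies in a suitable dense open set. Take $e$ minimal and normalize so that $a_1=\lambda_1=1$.

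Subtract the relation at $n$ from the relation at $n+1$. The first term cancels, so minimality gives $\lambda_i\,a_i\circ\phi=a_i$ for all $i$. Thus $\operatorname{div}(a_i)$ is $\phi$-invariant. By Lemma 2(b), $a_i$ is constant, so $\lambda_i=1$. Hence $e=1$, and the relation reads $1=0$. ∎

For $m\ge2$ and $e\in\{2,3\}$, blow up the fixed points of the diagonal action of $\mu_e$ on $C^m$, and let $Q_{m,e}$ be the quotient by $\mu_e$. The group fixes the exceptional divisors pointwise and acts freely elsewhere, so $Q_{m,e}$ is smooth. The matrix $M$ induces an automorphism of it. There are no nonzero invariant 1-forms on $C^m$, so $q(Q_{m,e})=0$.

A pluricanonical form of weight $ej$ on $Q_{m,e}$ pulls back to a multiple of $(dv_1\wedge\dots\wedge dv_m)^{\otimes ej}$. This invariant form vanishes to order $ej(m-1)$ along the exceptional divisors. On the quotient it therefore has order
$$j(m-1)-j(e-1)=j(m-e)$$
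along their images, and no other zeros or poles. Hence $\kappa(Q_{m,2})=0$ and $\kappa(Q_{2,3})=-\infty$.

The following varieties carry automorphisms induced by $\phi\times\psi$.

| $(\kappa,q)$ | $X$ | $(m,b,r)$ |
|---|---|---|
| $(0,d)$ | $C^d$ | $(d,0,0)$ |
| $(0,q)$, $q\le d-2$ | $Q_{d-q,2}\times C^q$ | $(d-q,q,0)$ |
| $(-\infty,q)$, $q\le d-2$ | $Q_{2,3}\times C^q\times\mathbb P^{d-2-q}$ | $(2,q,d-2-q)$ |
| $(-\infty,d-1)$, $d\ge3$ | $C^{d-1}\times\mathbb P^1$ | $(d-1,0,1)$ |
| $(-\infty,1)$, $d=2$ | $C\times\mathbb P^1$ | $(0,1,1)$ |

Each automorphism has a dense orbit by Lemmas 6 and 1. By (T2), its dynamical degree is at least $\lambda^2>1$, except in the last row. ∎

## References

[CLO] J. A. Chen, H.-Y. Lin, K. Oguiso, *On the Kawaguchi–Silverman Conjecture for birational automorphisms of irregular varieties*, arXiv:2204.09845.

[DN] T.-C. Dinh, V.-A. Nguyên, *Comparison of dynamical degrees for semi-conjugate meromorphic maps*, Comment. Math. Helv. 86 (2011).

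[FJ] G. Frey, M. Jarden, *Approximation theory and the rank of abelian varieties over large algebraic fields*, Proc. London Math. Soc. 28 (1974).

[Ka] Y. Kawamata, *On the cone of divisors of Calabi–Yau fiber spaces*, Internat. J. Math. 8 (1997).

[Kg] S. Kawaguchi, *Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint*, Amer. J. Math. 130 (2008).

[KO] S. Kobayashi, T. Ochiai, *Meromorphic mappings onto compact complex spaces of general type*, Invent. Math. 31 (1975).

[KS1] S. Kawaguchi, J. H. Silverman, *Examples of dynamical degree equals arithmetic degree*, Michigan Math. J. 63 (2014).

[KS2] S. Kawaguchi, J. H. Silverman, *Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties*, Trans. Amer. Math. Soc. 368 (2016).

[Le] J. Lesieutre, *Some constraints on positive entropy automorphisms of smooth threefolds*, Ann. Sci. Éc. Norm. Supér. 51 (2018); arXiv:1503.07834.

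[Li] S. Li, *Kawaguchi–Silverman conjecture on automorphisms of projective threefolds*, arXiv:2209.06815.

[LS] J. Lesieutre, M. Satriano, *Canonical heights on hyper-Kähler varieties and the Kawaguchi–Silverman conjecture*, Int. Math. Res. Not. (2021); arXiv:1802.07388.

[Ma1] Y. Matsuzawa, *On upper bounds of arithmetic degrees*, Amer. J. Math. 142 (2020).

[Ma2] Y. Matsuzawa, *Recent advances on Kawaguchi–Silverman conjecture*, arXiv:2311.15489.

[Mo] S. Mori, *Threefolds whose canonical bundles are not numerically effective*, Ann. of Math. 116 (1982).

[Mu] D. Mumford, *Abelian Varieties*, Oxford Univ. Press, 1970.

[Si] J. H. Silverman, *Arithmetic and dynamical degrees on abelian varieties*, J. Théor. Nombres Bordeaux 29 (2017).

[Ue] K. Ueno, *Classification Theory of Algebraic Varieties and Compact Complex Spaces*, Lecture Notes in Math. 439, Springer, 1975.

[Xi] J. Xie, *Algebraic dynamics and recursive inequalities*, arXiv:2402.12678.
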